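\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Rp}{\mathbb{R}^{+}}
\newcommand{\Fb}{\mathfrak{F}_{\wedge,b}^{\alpha}}
\newcommand{\Fr}{\mathfrak{F}_{\wedge,r}^{\alpha}}
\newcommand{\Fe}{\mathfrak{F}_{\wedge,e}^{\alpha}}
\newcommand{\oF}{\overline{F}}

\title{\bf Regular Solutions of a Min-Type Stochastic Fixed-Point Equation via the Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alsmeyer and Meiners determined when the equation
$X\stackrel{d}{=}\inf_{i:T_i>0}X_i/T_i$ has a solution whose distribution function $F(t)$ is of order $t^{\alpha}$ at $0$, and showed that all such solutions are mixtures of possibly periodic Weibull laws. We give a short proof of both results under the original hypotheses. Along the associated random walk, $F(t)/t^{\alpha}$ is a bounded submartingale. Its limit is constant by the Hewitt--Savage law, and one inequality for products then identifies $F$. No multiplicative martingales, renewal theory or Choquet--Deny theorem are needed. A separate example shows that the growth restriction at $0$ cannot be dropped, which answers a question of the same authors.
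\end{abstract}

\section{Introduction}

Let $T=(T_i)_{i\ge1}$ be a sequence of nonnegative random variables. We look for the distributions $F$ on $[0,\infty)$ that satisfy
\begin{equation}\label{SFPE}
X\ \stackrel{d}{=}\ \inf_{i\ge1:\,T_i>0}X_i/T_i,
\end{equation}
where $X,X_1,X_2,\ldots$ have law $F$ and are independent of each other and of $T$. With $F(t)=\Prob(X<t)$ and $\oF=1-F$, Eq.~\eqref{SFPE} is the same as
\begin{equation}\label{FE}
\oF(t)\ =\ \E\prod_{i\ge1}\oF(tT_i),\qquad t\ge0.
\end{equation}
We write $\mathfrak{F}_\wedge$ for the set of solutions other than the point mass at $0$.

For Laplace transforms, \eqref{FE} describes the fixed points of the smoothing transformation; see Durrett and Liggett \cite{DL} and Iksanov \cite{Ik}. The min-type equation was taken up by Jagers and R\"osler \cite{JR} and solved for deterministic weights by Alsmeyer and R\"osler \cite{AR}. For random weights, Alsmeyer and Meiners \cite{AM} proved Theorems \ref{existence} and \ref{representation} below. Their proof passes to the limit of a multiplicative martingale and derives a pathwise equation for it. They show that the largest weight in generation $n$ tends to $0$, deduce a bound on the logarithm of the limit, and finally apply a uniqueness theorem for pathwise renewal equations \cite{Me}.

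Under additional moment conditions, Alsmeyer, Biggins and Meiners \cite{ABM} later found all solutions, with no assumption on their growth at $0$. The simplest earlier approach known to us is that of Alsmeyer and Mallein \cite{AMa}, who also work under moment conditions. For solutions of order $t^\alpha$, it keeps the steps just listed except the last. That step is replaced by the Choquet--Deny theorem, applied to the expected logarithm of the martingale limit, followed by a conditioning argument that recovers the limit itself.

The proof given here never introduces the martingale limit attached to $F$. It works directly with $D(t)=F(t)/t^\alpha$. The observation behind it is that, in order to identify $F$, one needs the behavior of $D$ at $0$ only \emph{along the associated random walk}. There $D$ is a bounded submartingale, so it converges, and the limit is a constant by the zero-one law.

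The individual ingredients are old. The subharmonicity of $D$ is contained in \cite[Lemmas 2.3 and 2.4]{DL}, and identity \eqref{key} is taken from \cite[Eq.~(10)]{Ik}. Arguments related to Step 2 of Proposition \ref{core} occur in \cite{Bi} and \cite{Ik}. The estimate in Step 3 is the classical way to compare two functions already known to agree asymptotically at $0$ \cite{Bi,DL}. Combining martingale convergence with the Hewitt--Savage law is a well-known proof of the Choquet--Deny theorem \cite[Ch.~VIII]{Mey}. What appears to be new is to apply this combination to $D$ itself and to insert the result into the comparison estimate.

Section \ref{model} fixes the model, and Section \ref{results} states the theorems. The main argument is in Section \ref{sub}. Section \ref{char} adds two short lemmas, and Section \ref{proofs} concludes. We use only (sub)martingale convergence and the Hewitt--Savage law, with one exception. Condition (d) of Theorem \ref{existence} is the known moment criterion for the nondegeneracy of the additive martingale, and we quote it from \cite{AI}, as is done in \cite{AM}. It is stated in the Appendix and enters no other part of the proof. Section \ref{example} contains the example and is independent of the proofs.

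\section{The weighted branching model}\label{model}

Let $N$ be the number of positive $T_i$, possibly infinite, and let $m(\beta)=\E\sum_iT_i^\beta$ for $\beta>0$. The hypotheses of \cite{AM} are
\begin{gather}
\Prob(N\ge1)=1\quad\text{and}\quad\Prob(N>1)>0,\tag{A1}\label{A1}\\
\Prob\big(\textstyle\sup_iT_i<1\big)>0.\tag{A2}\label{A2}
\end{gather}
We assume \eqref{A1} throughout. Let $\G(T)$ be the smallest closed subgroup of the multiplicative group $\Rp=(0,\infty)$ that a.s.\ contains all positive $T_i$. This group is nontrivial under \eqref{A2}. It is also nontrivial if $m(\alpha)=1$ for some $\alpha>0$, because otherwise $m(\alpha)=\E N>1$. So either $\G(T)=\Rp$, and we put $d=1$, or $\G(T)=r^{\mathbb Z}$ with $r>1$, and we put $d=r$.

Attach independent copies $T(v)$ of $T$ to the finite words $v$ over $\{1,2,\ldots\}$, with $T(\varnothing)=T$. Put $L(\varnothing)=1$ and $L(vi)=L(v)T_i(v)$. Sums and products below run over positive weights only. Iterating \eqref{FE} gives
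\begin{equation}\label{FEn}
\oF(t)\ =\ \E\prod_{|v|=n}\oF(tL(v)).
\end{equation}

Suppose now that $m(\alpha)=1$. Then $W_n=\sum_{|v|=n}L(v)^\alpha$ is a nonnegative martingale. Let $W$ be its a.s.\ limit, so that $\E W\le1$, and let $\varphi(s)=\E e^{-sW}$. Take i.i.d.\ positive random variables $Y,Y_1,Y_2,\ldots$ with
\[
\E g(Y)\ =\ \E\sum_iT_i^\alpha g(T_i)
\]
for measurable $g\ge0$. The \emph{associated random walk} is $\Pi_n=Y_1\cdots Y_n$, with $\Pi_0=1$. Induction on $n$ gives the many-to-one formula
\begin{equation}\label{mto}
\E\sum_{|v|=n}L(v)^\alpha g(L(v))\ =\ \E g(\Pi_n).
\end{equation}
Since $\G(T)\ne\{1\}$, we have $\Prob(Y=1)<1$.

\section{Main results}\label{results}

\begin{Def}
Let $\alpha>0$, $F\in\mathfrak F_\wedge$ and $D(t)=F(t)/t^\alpha$ for $t>0$. The solution $F$ is
\begin{itemize}
\item[(1)] \emph{$\alpha$-bounded} if $\limsup_{t\downarrow0}D(t)<\infty$;
\item[(2)] \emph{$\alpha$-regular} if, in addition, $\liminf_{t\downarrow0}D(t)>0$;
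\item[(3)] \emph{$\alpha$-elementary} if $\lim_{t\downarrow0}D(t)$ exists in $\Rp$ when $d=1$, or if $\lim_{n\to\infty}D(sr^{-n})$ exists in $\Rp$ for every $s\in[1,r)$ when $d=r>1$.
\end{itemize}
We denote the three classes by $\Fb$, $\Fr$ and $\Fe$.
\end{Def}

For $t\le s\le rt$, monotonicity of $F$ gives $r^{-\alpha}D(t)\le D(s)\le r^\alpha D(rt)$. Hence
\begin{equation}\label{incl}
\Fe\ \subseteq\ \Fr\ \subseteq\ \Fb.
\end{equation}

\begin{Theorem}[{\cite[Theorem 4.3]{AM}}]\label{existence}
Under \eqref{A1} and \eqref{A2}, the following are equivalent for each $\alpha>0$:
\begin{itemize}
\item[(a)] $\Fe\ne\emptyset$.
\item[(b)] $\Fr\ne\emptyset$.
\item[(c)] $m(\alpha)=1$ and $\Prob(W>0)>0$.
\item[(d)] $m(\alpha)=1$, $-\log\Pi_n\to\infty$ a.s., and
\begin{equation}\label{LlogL}
\int_{(1,\infty)}\frac{u\log u}{\E\big((-\log Y)^+\wedge\log u\big)}\ \Prob(W_1\in du)\ <\ \infty.
\end{equation}
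\end{itemize}
\end{Theorem}

\begin{Def}
Let $\mathfrak H(d,\alpha)$ be the set of left continuous $h:\Rp\to\Rp$ such that $h(t)t^\alpha$ is nondecreasing and $h(ty)=h(t)$ for all $t>0$ and $y\in\G(T)$. Thus $h$ is constant if $d=1$ and multiplicatively $r$-periodic if $d=r$. When $m(\alpha)=1$, let $\mathfrak W(d,\alpha)$ consist of all $F$ with $F(0)=0$ and
\[
\oF(t)\ =\ \varphi\big(h(t)t^\alpha\big)\ =\ \E e^{-Wh(t)t^\alpha},\qquad t>0,
\]
for some $h\in\mathfrak H(d,\alpha)$. These are the mixtures of ($r$-periodic) Weibull distributions with the law of $W$ as mixing law.
\end{Def}

\begin{Theorem}[{\cite[Theorem 4.5]{AM}}]\label{representation}
Assume \eqref{A1}, $m(\alpha)=1$ and $\Prob(W>0)>0$. Then
\[
\Fb\ =\ \Fr\ =\ \Fe\ =\ \mathfrak W(d,\alpha).
\]
\end{Theorem}

The last hypothesis is written as $\E W=1$ in \cite{AM}. The two forms are equivalent, see Remark \ref{byproducts}.

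\section{A submartingale and its limit}\label{sub}

For numbers $a_i\in[0,1]$, telescoping gives $1-\prod_ia_i=\sum_i(1-a_i)\prod_{j<i}a_j$. Eq.~\eqref{FE} can therefore be written as
\begin{equation}\label{key}
D(t)\ =\ \E\sum_iT_i^\alpha D(tT_i)\prod_{j<i}\oF(tT_j),\qquad t>0.
\end{equation}
Since $D(t)\le t^{-\alpha}$, the function $D$ is bounded on all of $\Rp$ whenever $F\in\Fb$.

\begin{Lemma}\label{zeroone}
Let $m(\alpha)=1$, let $g:\Rp\to[0,\infty)$ be measurable, and put $g^*(t)=\E\limsup_ng(t\Pi_n)\in[0,\infty]$. Then, for each $t>0$,
\[
\limsup_{n\to\infty}g(t\Pi_n)\ =\ g^*(t)\ =\ g^*(tY_1)\quad\text{a.s.}
\]
\end{Lemma}

\begin{proof}
Permuting finitely many $Y_k$ does not change the upper limit, so it is a.s.\ constant by the Hewitt--Savage law \cite{HS}. This is the first equality. Given $Y_1=y$, the sequence $(t\Pi_{n+1})_{n\ge0}$ has the law of $(ty\Pi_n)_{n\ge0}$. So the upper limit also equals $g^*(tY_1)$ a.s.
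\end{proof}

\begin{Prop}\label{core}
If $m(\alpha)=1$ and $F\in\Fb$, then $\Prob(W>0)>0$ and $F\in\mathfrak W(d,\alpha)$.
\end{Prop}

\begin{proof}
\emph{Step 1: $D$ converges along the walk.} Bounding the products in \eqref{key} by $1$ gives $D(t)\le\E D(tY)$ for all $t>0$. So $(D(t\Pi_n))_{n\ge0}$ is a bounded submartingale, and it converges a.s. By Lemma \ref{zeroone}, the finite function $h=D^*$ satisfies, for each $t>0$,
\begin{equation}\label{limit}
\lim_{n\to\infty}D(t\Pi_n)\ =\ h(t)\ =\ h(tY_1)\quad\text{a.s.},\qquad\text{and}\qquad h(t)\ge D(t).
\end{equation}

\emph{Step 2: $\Pi_n\to0$ a.s.} Choose $t$ with $F(t)>0$. Then $D(t\Pi_n)$ has a positive limit, while $D(t\Pi_n)\le(t\Pi_n)^{-\alpha}$. Hence $\kappa=\limsup_n\Pi_n$ is a.s.\ finite. Lemma \ref{zeroone} with $g(s)=s$ shows that $\kappa$ is a constant with $\kappa=\kappa Y_1$ a.s. As $\Prob(Y=1)<1$, we get $\kappa=0$.

\smallskip
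\emph{Step 3: identification of $F$.} Fix $t>0$ and put $c=h(t)$. Use \eqref{FEn}, the inequality $|\prod a_v-\prod b_v|\le\sum|a_v-b_v|$ for numbers in $[0,1]$, and \eqref{mto}:
\begin{align*}
\big|\oF(t)-\E e^{-ct^\alpha W_n}\big|
\ &\le\ \E\sum_{|v|=n}\big|\oF(tL(v))-e^{-c(tL(v))^\alpha}\big|\\
&=\ t^\alpha\,\E\left|D(t\Pi_n)-\frac{1-e^{-c(t\Pi_n)^\alpha}}{(t\Pi_n)^\alpha}\right|.
\end{align*}
Both terms inside the last absolute value are bounded. Both tend to $c$ a.s., the first by Step 1 and the second by Step 2. Letting $n\to\infty$, we obtain
\begin{equation}\label{rep}
\oF(t)\ =\ \varphi\big(h(t)t^\alpha\big).
\end{equation}

\emph{Step 4: $h\in\mathfrak H(d,\alpha)$.} Since $\oF\not\equiv1$, \eqref{rep} forces $\Prob(W>0)>0$. So $\varphi$ is continuous and strictly decreasing, and $h(t)t^\alpha=\varphi^{-1}(\oF(t))$ is nondecreasing and left continuous. Consider the group of periods
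\[
\G\ =\ \{y>0:\ h(ty)=h(t)\text{ for all }t>0\}.
\]
It is closed. Indeed, a subgroup of $\Rp$ is closed or dense, and if $\G$ is dense, left continuity makes $h$ constant, so that $\G=\Rp$. By \eqref{limit} for rational $t$ and left continuity, $Y\in\G$ a.s. By the definition of $Y$, all positive $T_i$ then lie in $\G$ a.s., whence $\G(T)\subseteq\G$. Finally, $h(t)\ge D(t)>0$ for all large $t$, and so $h>0$ everywhere by periodicity.
\end{proof}

\section{The characteristic exponent}\label{char}

It remains to show that a regular solution forces $m(\alpha)=1$, and to make the standard check that the Weibull mixtures are solutions.

\begin{Lemma}\label{exponent}
If $\Fr\ne\emptyset$, then $m(\alpha)=1$.
\end{Lemma}

\begin{proof}
For $F\in\Fr$, both $C=\sup_{t>0}D(t)$ and $c=\liminf_{t\downarrow0}D(t)$ are positive and finite. Taking the supremum in \eqref{key} gives $C\le C\,m(\alpha)$. As $t\downarrow0$, each of the finite products in \eqref{key} tends to $1$, because $F(0+)=0$. Taking the lower limit, Fatou's lemma gives $c\ge c\,m(\alpha)$.
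\end{proof}

\begin{Lemma}\label{converse}
If $m(\alpha)=1$ and $\Prob(W>0)>0$, then $\mathfrak W(d,\alpha)\subseteq\Fe$.
\end{Lemma}

\begin{proof}
Let $W^{[i]}$ be the analog of $W$ for the subtree rooted at $i$. Fatou's lemma gives $W\ge\sum_iT_i^\alpha W^{[i]}$ a.s. The two sides have the same finite mean, so they are a.s.\ equal. Thus
\begin{equation}\label{phi}
\varphi(s)\ =\ \E\prod_i\varphi(sT_i^\alpha),\qquad s\ge0,
\end{equation}
and $q=\Prob(W=0)<1$ satisfies $q=\E q^N$. By \eqref{A1}, $q=0$.

Let $\oF(t)=\varphi(h(t)t^\alpha)$ with $h\in\mathfrak H(d,\alpha)$. The function $h(t)t^\alpha$ is left continuous and increases from $0$ to $\infty$, so $F$ is a distribution on $\Rp$. Almost surely $h(tT_i)=h(t)$ whenever $T_i>0$, so \eqref{phi} with $s=h(t)t^\alpha$ is \eqref{FE}. Finally, $(1-\varphi(s))/s\to\E W\in(0,1]$ as $s\downarrow0$. Hence $D(t)/h(t)\to\E W$ as $t\downarrow0$, and $F$ is $\alpha$-elementary.
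\end{proof}

\section{Proofs of Theorem \ref{existence} and Theorem \ref{representation}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{existence}]
The implication (a)$\Rightarrow$(b) is part of \eqref{incl}. For (b)$\Rightarrow$(c), apply Lemma \ref{exponent} and then Proposition \ref{core}. For (c)$\Rightarrow$(a), take $h\equiv1$ in Lemma \ref{converse}. The equivalence of (c) and (d) is Theorem \ref{Biggins}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{representation}]
By Lemma \ref{converse}, \eqref{incl} and Proposition \ref{core},
\[
\mathfrak W(d,\alpha)\ \subseteq\ \Fe\ \subseteq\ \Fr\ \subseteq\ \Fb\ \subseteq\ \mathfrak W(d,\alpha).\qedhere
\]
\end{proof}

\begin{Rem}\label{byproducts}
Two known consequences of (c) also follow. Apply the proof of Proposition \ref{core} to the solution $\oF(t)=\varphi(t^\alpha)$. Then $h\equiv\E W$, so \eqref{rep} reads $\varphi(s)=\varphi(s\,\E W)$, and hence $\E W=1$. Moreover, Step 2 and Fatou's lemma give $m(\beta)^n=\E\Pi_n^{\beta-\alpha}\to\infty$ for $0<\beta<\alpha$. So $\alpha$ is the smallest positive root of $m=1$, that is, the characteristic exponent of $T$.
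\end{Rem}

\section{Beyond $\alpha$-boundedness: An example}\label{example}

It is asked in \cite[Remark 4.6(b)]{AM} whether a solution can fail to be $\alpha$-bounded when $m(\alpha)=1$ and $\E W=1$. Under the moment conditions of \cite[Theorem 1.1]{AMa}, which include $\E\log Y>-\infty$, it cannot. In general it can.

\begin{Prop}
There is a sequence $T$ satisfying \eqref{A1}, \eqref{A2} and $\sum_iT_i=1$ a.s., so that $m(1)=1$ and $W=1$, for which some $F\in\mathfrak F_\wedge$ has $\limsup_{t\downarrow0}F(t)/t=\infty$.
\end{Prop}

\begin{proof}
We use increasing integers $n_j\ge2^{j+3}$, $j\ge0$, to be chosen below. Put $p_j=2/n_{j-1}$ for $j\ge1$ and $p_0=1-\sum_{j\ge1}p_j\ge1/2$. With probability $p_j$, let the positive weights be $n_j$ copies of $1/n_j$. Then \eqref{FE} reads $F=MF$, where
\[
MF(t)\ =\ \sum_{i\ge0}p_i\big(1-(1-F(t/n_i))^{n_i}\big).
\]
The map $M$ preserves the order of $[0,1]$-valued functions. Put $a_0=1$ and $a_{j+1}=a_j/n_j$.

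\smallskip
\emph{An upper barrier.} Let $\delta_0=\delta_1=1$ and $\theta_0=\theta_1=1/2$. For $j\ge2$, let $\delta_j=1/n_{j-2}$ and define $\theta_j\in(0,1)$ by $(1-2\delta_j)\,n_{j-2}^{1-\theta_j}=1-\delta_j$. For these $j$ we have $\sum_{i\le j-2}p_i\le1-p_{j-1}=1-2\delta_j$. Therefore
\begin{equation}\label{theta}
\sum_{i\le j-2}p_in_i^{1-\theta_j}\ \le\ 1-\delta_j\qquad\text{for all }j\ge0.
\end{equation}
Put
\[
\psi_j(t)\ =\ \frac{p_j}{\delta_j}\Big(\frac{t}{a_j}\Big)^{\theta_j}\mathbf 1_{\{t>a_j\}},\qquad H\ =\ \sum_{j\ge0}\psi_j.
\]
For $j\ge2$ we have $\psi_j(1)=2n_{j-2}(n_0\cdots n_{j-2})^{\theta_j}\,n_{j-1}^{\theta_j-1}$, and $\theta_j$ depends on $n_{j-2}$ only. So we can choose $n_1,n_2,\ldots$ successively such that $\psi_j(1)\le2^{-j}$ for $j\ge2$. Then $H(0+)=0$.

We claim that $F\le H$ implies $MF\le H$. If $t>a_i$, the $i$th term of $MF(t)$ is at most $p_i\le\delta_i\psi_i(t)$. If $t\le a_i$, then $t/n_i\le a_{i+1}$, and that term is at most
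\[
p_in_iH(t/n_i)\ \le\ \sum_{j\ge i+2}p_in_i^{1-\theta_j}\psi_j(t).
\]
Summing over $i$ and using \eqref{theta} proves the claim.

\smallskip
\emph{A lower barrier.} Let $F_0(t)=\sup_j\frac{p_j}{2}\mathbf 1_{\{t>a_j\}}$, so that $F_0\le H$. If $t>a_j$, then $F_0(t/n_j)\ge p_{j+1}/2=1/n_j$, and so $MF_0(t)\ge p_j(1-e^{-1})\ge p_j/2$. Thus $MF_0\ge F_0$.

\smallskip
The iterates $M^kF_0$ are nondecreasing and left continuous in $t$, and they increase in $k$. Their limit $F$ is therefore nondecreasing and left continuous, with $F=MF$ and $F_0\le F\le H$. In particular $F(0+)=0$. The number $q=1-F(\infty)<1$ solves $q=\sum_ip_iq^{n_i}$, so $q=0$. Hence $F\in\mathfrak F_\wedge$, and
\[
\frac{F(2a_j)}{2a_j}\ \ge\ \frac{p_j}{4a_j}\ =\ \frac{n_0\cdots n_{j-2}}{2}\ \longrightarrow\ \infty.\qedhere
\]
\end{proof}

\appendix
\section{Appendix: Nondegeneracy of $W$}

The following general form of the martingale convergence theorem of Biggins \cite{Bi} is due to Alsmeyer and Iksanov. It is Theorem 1.3 in the arXiv version of \cite{AI}, together with the discussion preceding that theorem. We used it only for the equivalence of (c) and (d).

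\begin{Theorem}\label{Biggins}
Suppose $\E N>1$ and $m(\alpha)=1$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Prob(W>0)>0$.
\item[(ii)] $(W_n)_{n\ge0}$ is uniformly integrable.
\item[(iii)] $\Pi_n\to0$ a.s.\ and \eqref{LlogL} holds.
\end{itemize}
\end{Theorem}

\end{document}
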